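\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\eu}{eu}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\at}{at}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\id}{id}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\ff}{\mathcal{F}}
\newcommand{\g}{\mathcal{G}}
\newcommand{\aaa}{\mathcal{A}}
\newcommand{\ee}{\mathcal{E}}
\newcommand{\vv}{\mathcal{V}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Dcoh}{\mathrm{D}^{\mathrm{b}}_{\mathrm{coh}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Kashiwara's conjecture and the square of the diagonal]{Kashiwara's conjecture and the tensor square of the diagonal}
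\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that the Euler class of the structure sheaf of a complex manifold is the Todd class, as conjectured by Kashiwara and proved by Grivaux. The trace of the transposition on the derived tensor square of the diagonal is computed in two ways. The result is a functional equation whose only normalized solution is the Todd class. No deformation to the normal cone is needed.
\end{abstract}

\maketitle

\section{Introduction}

Definitions and conventions are collected in \S\ref{SecBasic}.

\medskip
Let $X$ be a complex manifold and let $\ff$ be an object of $\Dcoh(X)$. Using the Hochschild homology of $X$ and two Hochschild-Kostant-Rosenberg (HKR) isomorphisms, Kashiwara \cite{Ka}, \cite[Ch.~5]{KS} attaches to $\ff$ a Chern class $\ch(\ff)$ and an Euler class $\eu(\ff)$ in $\bigoplus_{i}\HH^{i}_{\supp(\ff)}(X,\Omega^{i}_{X})$. The first commutes with inverse images and the second with proper direct images. They are related by $\eu(\ff)=\ch(\ff)\eu(\oo_X)$. This gives a Riemann-Roch formula with an undetermined correction term.

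\begin{theorem}[\cite{Ka}]\label{Formal}
Let $f\colon X\to Y$ be holomorphic, and proper on the support of an object $\ff$ of $\Dcoh(X)$. Then, in $\bigoplus_{i}\HH^{i}_{f(\supp\ff)}(Y,\Omega^{i}_{Y})$,
\[
\ch(Rf_{!}\ff)\eu(\oo_Y)=f_{!}\bigl[\ch(\ff)\eu(\oo_X)\bigr].
\]
\end{theorem}

Kashiwara conjectured the value of the correction term, and Grivaux \cite{Gr1} established the conjecture. This is the result that we reprove.

\begin{theorem}\label{Main}
Let $X$ be an arbitrary complex manifold. Then $\eu(\oo_X)=\td(X)$ in $\bigoplus_{i}\HH^{i}(X,\Omega^{i}_{X})$.
\end{theorem}

Together, the two theorems give the Grothendieck-Riemann-Roch theorem in Hodge cohomology, originally due to O'Brian, Toledo and Tong \cite{OTT}.

\begin{theorem}\label{GRR}
Under the hypotheses of Theorem \ref{Formal}, and in the same group,
\[
\ch(Rf_{!}\ff)\td(Y)=f_{!}\bigl[\ch(\ff)\td(X)\bigr].
\]
\end{theorem}

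The proof in \cite{Gr1} first establishes Riemann-Roch with supports for closed embeddings, by a computation on a projective bundle followed by deformation to the normal cone. It then deduces that $\eu(\oo_X)\td(X)^{-1}$ is an invertible idempotent. Other approaches use the Lie theory of $TX[-1]$ or formal derived geometry \cite{Ma}, \cite{Ra1}, \cite{KP}, or the algebraic index theorem \cite{Ra2}, all in the algebraic setting. There is also an analytic approach by homotopy perturbation theory \cite{Yu}.

\medskip
We start from the same results of Kashiwara as \cite{Gr1}, but we construct no auxiliary space and need no Riemann-Roch theorem for embeddings. Let $\oo_\Delta$ be the structure sheaf of the diagonal in $X\times X$, and let $\sigma$ exchange the two factors of the derived tensor product $\oo_\Delta\otimes\oo_\Delta$. We evaluate $\tr(\sigma\exp(\at))$ on this complex, where $\at$ is the Atiyah class. The identity $\tr(\sigma(a\otimes a))=\tr(a^{2})$ gives one answer, and the action of $\sigma$ on the Tor sheaves gives another. Their equality says that $\eu(\oo_X)$ obeys the same doubling formula as the Todd series, namely
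\begin{equation}\label{EqSeries}
(1+e^{-x})\,\frac{2x}{1-e^{-2x}}=2\,\frac{x}{1-e^{-x}}.
\end{equation}
A class with constant term $1$ is determined by this formula.

\medskip
The ideas involved have well-known sources. The description of Adams operations by permutations of tensor powers is due to Atiyah \cite{At}; see \cite{BMTW} for complexes with supports. Lemmas \ref{LemSwap} and \ref{LemTor} together are a cohomological form of the Adams-Riemann-Roch formula for the diagonal, and the relation (\ref{EqSeries}) between Bott's class $\theta^2$ and the Todd class is classical \cite{FL}. The closest precedent for the method is Nori's derivation of Riemann-Roch from cyclic group actions on powers of a variety \cite{No}, developed further by K\"ock \cite{Ko}. From \cite{Gr1} we borrow the use of the product formula for $\eu(\oo_{X\times X})$ and of a retraction onto the diagonal. Our contribution is the observation that, in Kashiwara's setting, a single trace computation determines $\eu(\oo_X)$, with no hypothesis on $X$.

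\section{Notations and basic results}\label{SecBasic}

We write $\Dcoh(X)$ for the bounded derived category of $\oo_X$-modules with coherent cohomology. Tensor products and inverse images are derived. Each object $\ff$ of $\Dcoh(X)$ is perfect, hence dualizable, and $\ff^{\vee}$ denotes its dual. The diagonal embedding is $\delta\colon X\to X\times X$, its image is $\Delta$, and $\oo_\Delta=\delta_{*}\oo_X$. The two projections are $p_1$ and $p_2$.

\medskip
The complex $\aaa_X=\bigoplus_{i}\Omega^{i}_{X}[i]$ is a commutative algebra in $\Dcoh(X)$. For a closed subset $S$ of $X$ we put
\[
\HH_S(X)=\HH^{0}_{S}(X,\aaa_X)=\bigoplus_{i}\HH^{i}_{S}(X,\Omega^{i}_{X}),
\]
graded by $i$. It is a module over the commutative ring $\HH(X)=\HH_X(X)$. If $f\colon X\to Y$ is proper on $S$, the Gysin map $f_{!}\colon \HH_S(X)\to\HH_{f(S)}(Y)$ raises degrees by $\dim Y-\dim X$. Gysin maps are functorial and satisfy the projection formula. We use the standard normalization $\int_{\PP^n}c_1(\oo(1))^{n}=1$.

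\medskip
Let $\ff$ be supported in $S$, and put $\ee=\ff^{\vee}\otimes\ff$. Composition and wedge product make
\[
R(\ff)=\HH^{0}(X,\ee\otimes\aaa_X)=\bigoplus_{i}\Ext^{i}(\ff,\ff\otimes\Omega^{i}_{X})
\]
into a graded algebra. Since $\ee$ is supported in $S$, we have $R(\ff)=\HH^{0}_{S}(X,\ee\otimes\aaa_X)$. The evaluation map $\ee\to\oo_X$ therefore induces a trace with supports
\[
\tr\colon R(\ff)\longrightarrow \HH_S(X).
\]
The Atiyah class $\at_\ff$ is the element of degree one in $R(\ff)$ given by the sequence of first-order jets. It is natural in $\ff$, is compatible with shifts, and satisfies the Leibniz rule $\at_{\ff\otimes\g}=\at_\ff\otimes1+1\otimes\at_\g$ (see for instance \cite[\S1]{Ma}).

\medskip
Let $\omega_X=\Omega_X^{\dim X}[\dim X]$. Kashiwara constructs two HKR isomorphisms, $\delta^{*}\delta_{*}\oo_X\simeq\aaa_X$ and $\delta^{!}\delta_{!}\omega_X\simeq\aaa_X$. The classes $\ch(\ff)$ and $\eu(\ff)$ are the images of $\id_\ff\in\HH^0_S(X,\ee)$ under the respective morphisms
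\begin{gather*}
\ee\simeq\delta^{*}(\ff^{\vee}\boxtimes\ff)\longrightarrow\delta^{*}\delta_{*}\oo_X\simeq\aaa_X,\\
\ee\simeq\delta^{!}\bigl((\ff^{\vee}\otimes\omega_X)\boxtimes\ff\bigr)\longrightarrow\delta^{!}\delta_{!}\omega_X\simeq\aaa_X,
\end{gather*}
in which the arrows come from evaluation by adjunction. These constructions commute with restriction to open subsets, and the Euler class of the structure sheaf of a point is $1$. We use the following formal properties, all of which predate the solution of the conjecture.

\begin{theorem}[\cite{Ka}, {\cite[Ch.~5]{KS}}]\label{Basic}
Let $X$ and $Y$ be complex manifolds and let $\ff$ be an object of $\Dcoh(X)$ with support $S$.
\begin{enumerate}
\item[(i)] $\ch(\ff)=\tr\exp(\at_\ff)$ in $\HH_S(X)$.
\item[(ii)] $\eu(\ff)=\ch(\ff)\eu(\oo_X)$ in $\HH_S(X)$.
\item[(iii)] If $f\colon X\to Y$ is proper on $S$, then $\eu(Rf_{!}\ff)=f_{!}\eu(\ff)$ in $\HH_{f(S)}(Y)$.
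\item[(iv)] $\eu(\oo_{X\times Y})=\eu(\oo_X)\boxtimes\eu(\oo_Y)$.
\end{enumerate}
\end{theorem}

\begin{remark}
Statement (i) is often quoted without supports, so we recall why it holds as written. Kashiwara defines the first HKR isomorphism by a resolution of $\oo_\Delta$ whose $k$-th term is the jet extension of $\delta_*\Omega_X^k$ by $\delta_*\Omega_X^{k+1}$, and whose $k$-th differential is $k$ times the obvious map (\cite[\S5.4]{KS}, \cite[\S3.1]{Gr2}). The adjoint $\kappa\colon\oo_\Delta\to\delta_{*}\aaa_X$ of this isomorphism is thus the exponential of the universal Atiyah class; compare \cite[Prop.~4.4]{Ca}. There is an isomorphism
\[
\Hom(\ff^{\vee}\boxtimes\ff,\mathcal K)\simeq\Hom\bigl(\ff,Rp_{2*}(p_1^{*}\ff\otimes\mathcal K)\bigr),
\]
natural in $\mathcal K$. It sends the evaluation $t\colon\ff^{\vee}\boxtimes\ff\to\oo_\Delta$ to $\id_\ff$, and hence sends $\kappa\circ t$ to $\exp(\at_\ff)$. So the morphism $\ee\to\aaa_X$ defining $\ch(\ff)$ is the trace pairing with $\exp(\at_\ff)$. Applying $\HH^0_S(X,\cdot)$ gives (i).
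\end{remark}

\section{Proof of Theorem \ref{Main}}

We may assume that $X$ is connected, of dimension $n$. We write $\varepsilon=\eu(\oo_X)$.

\begin{definition}
For a closed subset $S$ of a complex manifold $Y$, let $\psi$ be the operator on $\HH_S(Y)$ that multiplies the component of degree $i$ by $2^{i}$. For an object $\ff$ of $\Dcoh(Y)$ supported in $S$ and an endomorphism $u$ of $\ff$, let
\[
\ch(\ff,u)=\tr\bigl(u\exp(\at_\ff)\bigr)\in\HH_S(Y).
\]
We denote by $\sigma$ the symmetry of $\ff\otimes\ff$.
\end{definition}

Note that $\psi$ is a ring automorphism of $\HH(Y)$.

\begin{lemma}\label{LemSwap}
For $\ff$ as above, $\ch(\ff\otimes\ff,\sigma)=\psi\ch(\ff)$ in $\HH_S(Y)$.
\end{lemma}

\begin{proof}
The two morphisms $\ee\otimes\ee\to\oo_Y$ given by $(u,v)\mapsto\tr(\sigma(u\otimes v))$ and $(u,v)\mapsto\tr(uv)$ are equal. Indeed, each of them pairs the first factor of $\ff^{\vee}\otimes\ff\otimes\ff^{\vee}\otimes\ff$ with the fourth, and the second with the third. Tensoring with $\aaa_Y$ and applying $\HH^0_S(Y,\cdot)$, we obtain
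\[
\tr\bigl(\sigma(a\otimes b)\bigr)=\tr(ab)\quad\text{in }\HH_S(Y),\qquad a,b\in R(\ff).
\]
The elements $\at_\ff\otimes1$ and $1\otimes\at_\ff$ commute, so the Leibniz rule gives $\exp(\at_{\ff\otimes\ff})=\exp(\at_\ff)\otimes\exp(\at_\ff)$. Therefore $\ch(\ff\otimes\ff,\sigma)=\tr\exp(2\at_\ff)$, which is $\psi\ch(\ff)$ by Theorem \ref{Basic}~(i).
\end{proof}

\begin{lemma}\label{LemTor}
We have $\ch(\oo_\Delta\otimes\oo_\Delta,\sigma)=\sum_{i}\ch(\delta_{*}\Omega^{i}_{X})$ in $\HH_\Delta(X\times X)$.
\end{lemma}

\begin{proof}
We first check that $\sigma$ acts by $(-1)^i$ on the cohomology sheaf of degree $-i$. Locally, $\oo_\Delta$ is resolved by a Koszul algebra $K$ with generators $\xi_1,\dots,\xi_n$ of degree $-1$. The elements $\eta_j=\xi_j\otimes1-1\otimes\xi_j$ of $K\otimes K$ are closed, and $K\otimes K=K\otimes_{\mathbb C}\Lambda(\eta_1,\dots,\eta_n)$ has cohomology $\oo_\Delta\otimes_{\mathbb C}\Lambda(\eta_1,\dots,\eta_n)$. Since $\sigma$ is an automorphism of $\oo_{X\times X}$-algebras sending $\eta_j$ to $-\eta_j$, the claim follows.

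Globally, the projection formula and the first HKR isomorphism give
\[
\oo_\Delta\otimes\oo_\Delta\simeq\delta_{*}\delta^{*}\delta_{*}\oo_X\simeq\bigoplus_{i}\delta_{*}\Omega^{i}_{X}[i].
\]
In this decomposition $\exp(\at)$ is diagonal, by naturality. Hence only the diagonal entries of $\sigma$ contribute to the trace. The $i$-th entry is an endomorphism of a shifted sheaf, so it is determined by its action on cohomology and equals $(-1)^{i}$. The shift $[i]$ multiplies traces by $(-1)^{i}$ as well, and the two signs cancel.
\end{proof}

\begin{lemma}\label{LemDiag}
The component of degree $0$ of $\varepsilon$ is $1$. In particular $\varepsilon$ is invertible. For every holomorphic vector bundle $\vv$ on $X$,
\[
\ch(\delta_{*}\vv)=\delta_{!}\bigl(\ch(\vv)\,\varepsilon^{-1}\bigr)\quad\text{in }\HH_\Delta(X\times X).
\]
\end{lemma}

\begin{proof}
The first assertion is local, so it suffices to treat $X=\PP^n$, where the component in question is a constant $c$. Theorem \ref{Basic}~(ii) and (iii), applied to $\oo(m)$ and to the map to a point, give
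\[
\binom{m+n}{n}=\int_{\PP^n}\exp\bigl(m\,c_1(\oo(1))\bigr)\,\varepsilon\qquad(m\geq0).
\]
Comparing the coefficients of $m^{n}$, we get $c=1$. Invertibility follows because classes of positive degree are nilpotent.

By Theorem \ref{Basic}~(ii)--(iv), $\ch(\delta_{*}\vv)\,(\varepsilon\boxtimes\varepsilon)=\delta_{!}(\ch(\vv)\,\varepsilon)$. We divide by $\varepsilon\boxtimes\varepsilon$ and use the projection formula, noting that $\delta^{*}(\varepsilon\boxtimes\varepsilon)=\varepsilon^{2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Put $\lambda=\sum_{i}\ch(\Omega^{i}_{X})$. Lemmas \ref{LemSwap} and \ref{LemTor} give $\psi\ch(\oo_\Delta)=\sum_i\ch(\delta_*\Omega^i_X)$. By Lemma \ref{LemDiag}, this reads
\[
\psi\,\delta_{!}(\varepsilon^{-1})=\delta_{!}(\lambda\,\varepsilon^{-1})\quad\text{in }\HH_\Delta(X\times X).
\]
As $\delta_{!}$ raises degrees by $n$, we have $\psi\,\delta_{!}=2^{n}\delta_{!}\,\psi$. The projection $p_1$ is proper on $\Delta$ and $p_{1!}\,\delta_{!}=\id$. Applying $p_{1!}$, we obtain
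\begin{equation}\label{EqEu}
2^{n}\,\psi(\varepsilon^{-1})=\lambda\,\varepsilon^{-1}.
\end{equation}
In terms of the formal Chern roots $x_j$ of $TX$, we have $\lambda=\prod_j(1+e^{-x_j})$ and $\td(X)=\prod_j x_j/(1-e^{-x_j})$. Thus (\ref{EqSeries}) gives
\begin{equation}\label{EqTd}
\lambda\,\psi(\td(X))=2^{n}\td(X).
\end{equation}
Multiplying (\ref{EqEu}) by $\psi(\td(X))$ and using (\ref{EqTd}), we see that $\td(X)\,\varepsilon^{-1}$ is fixed by $\psi$. Since $2^{i}\neq1$ for $i>0$, its components of positive degree vanish. Its component of degree $0$ is $1$ by Lemma \ref{LemDiag}. Hence $\varepsilon=\td(X)$.
\end{proof}

\end{document}
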